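# Area Distances with a Prescribed Level Curve and Circumscribed Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an oval, we look for the curves whose inner or outer area distance is constant on it. The inner problem governs the least areas $A_n$ of circumscribed $n$-gons. We show that the outer problem is its analytic continuation, and that the solutions of the outer problem lie on a single arc of critical points of an explicit quadratic energy. For an analytic oval this gives a variational formula for the Borel sum of the asymptotic series of $A_n$. It follows that this series determines the depth of the solution of the Monge–Ampère equation in the oval and, in the symmetric case, the Mahler volume product. The same energy gives a family of sharp inequalities joining the affine isoperimetric inequality to the Blaschke–Santaló inequality.

## 1 Introduction

The inner area distance from a point to a convex curve $C$ is half of the least area that a chord through the point cuts from $C$. Craizer, Alvim and Teixeira [5] proved that its graph is an indefinite improper affine sphere. By making a parameter imaginary, they also defined an outer area distance near an analytic curve, whose graph is a definite improper affine sphere. Their passage from inside to outside is local and keeps $C$ fixed. Here we fix a level curve $\partial K$ instead, and let $C$ vary. The passage then becomes global, and it links circumscribed polygons, the Monge–Ampère equation and polar bodies.

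The link is the following function. For a plane convex body $K$ and $-1<\lambda<1$, put

$$
\Phi_K(\lambda)=\sup\ \sum_{k\ge1}\frac{1-\lambda^k}{1+\lambda^k}\left(|Z_k|^2-|Z_{-k}|^2\right),\tag{1}
$$

where $\sum Z_ke^{ik\theta}$ runs over the counterclockwise homeomorphisms of the circle onto $\partial K\subset\mathbb C$. Let $A_n$ be the least area of an $n$-gon containing $K$. For an oval, $A_n$ has an asymptotic series $\sum\alpha_jh^j$ in $h=2\pi/n$. Our main result, Theorem 14, states that for an analytic oval this series has a Borel sum $\mathcal A$, which continues along the whole positive imaginary axis and satisfies

$$
\mathcal A(2i\tau)=\frac{\pi}{\tau}\,\Phi_K(e^{-2\tau}),\qquad \tau>0.\tag{2}
$$

The theorem also states that the series determines $\Phi_K$ on all of $(-1,1)$.

This function contains global information about $K$. Let $\operatorname{dep}(K)=\max|u|$, where $u$ is the convex solution of $\det D^2u=1$ in $K$ with $u=0$ on $\partial K$. Let $K_0=\frac12(K-K)$. We show that

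$$
\Phi_K(0)=2\operatorname{dep}(K),\qquad
\lim_{\lambda\to-1}\frac{1+\lambda}{1-\lambda}\,\Phi_K(\lambda)=\frac{\pi}{|K_0^\circ|}.\tag{3}
$$

Thus any infinite subsequence of the areas $A_n$ of an analytic oval determines $\operatorname{dep}(K)$ and $|K_0^\circ|$. For a symmetric oval it determines the Mahler product $|K||K^\circ|$. We also show that, at every $\lambda$, ellipses minimize $\Phi_K(\lambda)/|K|$ and triangles maximize it.

The first terms of the series of $A_n$ give the area and the affine perimeter [13]. The full series is due to Tabachnikov [17], following Marvizi and Melrose [12]. It describes the outer billiard near $\partial K$, while $K_0^\circ$ describes that billiard near infinity. For analytic ovals, exponentially small estimates for the area spectrum are proved in [11]. Complex rotation numbers are used in [4], and quasi-analytic continuation of the minimal action on KAM sets is studied in [7]. These results are perturbative. Our main step, Theorem 9, is a global continuation with no smallness assumption.

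For $\lambda>0$ our solutions solve the Monge–Ampère obstacle problem. Existence and analyticity of its free boundary are known [8, 9, 15]. To our knowledge, its relation with circumscribed polygons and its continuation to $\lambda<0$ are new. The energy in (1) is modelled on the Douglas functional [6]. Inequalities for real rotation numbers are studied in [1].

Section 2 introduces the energy and finds the extremal bodies. Section 3 classifies its critical points and identifies them with outer area distances. Section 4 solves the inner problem for complex steps and proves the main theorem.

**Notation.** We write $[X,Y]$ for the determinant of two vectors, extended bilinearly to $\mathbb C^2$, and $R$ for the counterclockwise quarter turn. The area of $K$ is $|K|$ and its polar is $K^\circ$. An *oval* is a convex body whose boundary is $C^\infty$ and has positive curvature. A $2\pi$-periodic function $f$ has mean $\langle f\rangle$ and Fourier coefficients $f_k$. The signs $\lesssim$ and $\asymp$ denote inequalities up to positive constants.

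## 2 An energy for convex curves

### 2.1 Basics

We recall two formulas from [5]. At the midpoint of a minimal chord of $C$, the gradient of the inner area distance is orthogonal to the chord. If $C$ is analytic, the outer area distance $F$ vanishes on $C$ and satisfies

$$
\nabla F\big(\operatorname{Re}C(z)\big)=-R\operatorname{Im}C(z),\qquad \det D^2F=1.\tag{4}
$$

Suppose that

$$
M(\theta)=\tfrac12\big(C(\theta+h/2)+C(\theta-h/2)\big)
$$

parameterizes $\partial K$, and that $C(\theta+h/2)-C(\theta-h/2)$ is a multiple of $M'(\theta)$. For real $h$ this expresses that the inner distance is constant on $\partial K$. For imaginary $h$ it expresses that the outer distance is constant on $\partial K$.

We eliminate $C$ by Fourier series. For $-1<\lambda<1$, let

$$
a_k=\frac{1-\lambda^k}{1+\lambda^k}\quad(k\ge1),\qquad a_{-k}=-a_k,\qquad a_0=0.
$$

Let $H=H_\lambda$ be the real skew-symmetric operator that multiplies $f_k$ by $ia_k$. For a curve $M=(X,Y)$, write $Z=X+iY$ and $N=HM$. The *energy* and the *mass* of $M$ are

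$$
E=\langle[M,N]\rangle=2\langle X\,HY\rangle=\sum_k a_k|Z_k|^2,\qquad
m=\pi\langle[N,N']\rangle=\pi\sum_k ka_k^2|Z_k|^2.
$$

Thus $\Phi_K=\sup E$. For a Lipschitz parameterization of $\partial K$ we have $|K|=\pi\sum k|Z_k|^2$, and so

$$
|K|-m=\pi\sum_k k(1-a_k^2)|Z_k|^2.\tag{5}
$$

For $\lambda\neq0$ we write $\lambda=e^{ih}$, with $h=2i\tau$ or $h=\pi+2i\tau$, and $\tau>0$. If $M$ is smooth, then

$$
C(z)=\sum_k\frac{M_ke^{ikz}}{\cos(kh/2)}\qquad\text{satisfies}\qquad C(\theta\pm h/2)=M\pm iN.\tag{6}
$$

This map is holomorphic for $|\operatorname{Im}z|<\tau$ and smooth up to the boundary. For $\lambda=0$ we use instead $P(\zeta)=M_0+2\sum_{k>0}M_k\zeta^k$ on the unit disc, for which $P(e^{i\theta})=M-iN$.

### 2.2 The kernel of $H$

For a Lipschitz function $f$,

$$
Hf(\theta)=\int_{-\pi}^{\pi}\kappa(s)\big(f(\theta+s)-f(\theta)\big)\,ds,\qquad
\kappa(s)=\frac{1}{2\pi}\cot\frac s2-\frac2\pi\sum_{k\ge1}\frac{\lambda^k\sin ks}{1+\lambda^k}.
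$$

**Lemma 1.** *The function $G=-\kappa'$ is positive, and $G\asymp s^{-2}$ on $0<|s|\le\pi$, locally uniformly in $\lambda$. For each $\lambda_0<1$, uniformly in $-1<\lambda\le\lambda_0$,*

$$
|a_k|\lesssim a_1,\qquad \kappa(s)\gtrsim a_1(\pi-s)\quad(0<s<\pi).
$$

*Proof.* Positivity is clear for $\lambda=0$. For $\lambda=\pm e^{-2\tau}$ we have $a_k=\coth 2k\tau-(\pm1)^k/\sinh2k\tau$. The even function $G$ is characterized by $\int_{-\pi}^\pi G(s)(1-\cos ks)\,ds=ka_k$. The Fourier transforms of $\sinh^{-2}$ and $\cosh^{-2}$ therefore give

$$
G(s)=\frac{\pi}{16\tau^2}\sum_{j\in\mathbb Z}\left(\sinh^{-2}\frac{\pi(s+2\pi j)}{4\tau}+\cosh^{-2}\frac{\pi(s+\operatorname{Re}h+2\pi j)}{4\tau}\right)>0.
$$

Since $\kappa(s)=\int_s^\pi G$, all the assertions follow on compact sets of $\lambda$. For $\lambda<0$ and $\tau\le1$, we have $|a_k|\le a_1\le2/\tau$. One term of the sum then gives $\kappa(s)\ge\frac1{4\tau}\tanh\frac{\pi(\pi-s)}{4}$. ∎

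### 2.3 Extremal bodies

The next proof uses the chord movements of Rogers and Shephard [14], in the way they are applied to volume products in [3].

**Theorem 2.** *Let $K$ be a convex body and $\Delta$ a triangle. For every $\lambda\in(-1,1)$,*

$$
\frac1\pi\,\frac{1-\lambda}{1+\lambda}\ \le\ \frac{\Phi_K(\lambda)}{|K|}\ \le\ \frac{\Phi_\Delta(\lambda)}{|\Delta|}.
$$

*If $K$ is centrally symmetric, $\Delta$ may be replaced by a parallelogram.*

*Proof.* The ratio is affine invariant; for an affine map that reverses orientation, one also reverses $\theta$. Radial projection matches the parameterizations of nearby bodies, and $H$ is bounded on $L^2$. So the ratio is continuous in the Hausdorff metric.

Let $\beta$ be continuous, and suppose that the images $K_u$ of $K$ under $(X,Y)\mapsto(X+u\beta(Y),Y)$ are convex for $u$ in an interval. These maps preserve area and match the boundary parameterizations. Each energy $2\langle(X+u\beta(Y))HY\rangle$ is affine in $u$. Hence $\Phi_{K_u}(\lambda)$ is convex in $u$.

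The Steiner symmetral is the midpoint of such a movement from $K$ to a mirror image of $K$. So symmetrization does not increase $\Phi_K$. A suitable sequence of symmetrals converges to a disc, and $Z=e^{i\theta}$ has energy $a_1$. This proves the lower bound.

In a polygon with at least four vertices, move a vertex parallel to the diagonal joining its neighbours. At both ends of the interval of convexity a vertex is lost, and at one end $\Phi$ is at least its initial value. Induction and continuity give the upper bound. In a symmetric polygon with at least six vertices, move two opposite vertices together. ∎

## 3 Outer area distances with a prescribed level curve

In this section $K$ is an oval. We show that the critical points of the energy form one arc, and that the part of this arc with $\lambda>0$ consists of outer area distances. All constants are uniform when $K$ ranges over a compact smooth family of ovals.

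### 3.1 Stationary parameterizations

Let $\mathbf n(\psi)=(\cos\psi,\sin\psi)$ and $\mathbf e=R\mathbf n$. Let $\gamma(\psi)$ be the point of $\partial K$ with outer normal $\mathbf n(\psi)$, so that $\gamma'=r\mathbf e$ with $r>0$. Call $M=\gamma\circ\varphi$ *admissible* if $\varphi$ is Lipschitz and nondecreasing, with $\varphi(\theta+2\pi)=\varphi(\theta)+2\pi$. Write

$$
N=\nu\,\mathbf n(\varphi)+t\,\mathbf e(\varphi).
$$

The first variation of the energy is $\dot E=-2\langle r(\varphi)\nu\dot\varphi\rangle$. We call $M$ *stationary* if $\nu\equiv0$. We normalize stationary parameterizations by a shift of $\theta$, so that $\langle\varphi-\theta\rangle=0$.

For a fixed $\theta$, put

$$
d(s)=|M(\theta+s)-M(\theta)|,\qquad d_*(s)=|M(\theta+s)-M(\theta+\pi)|,\qquad \delta=d(\pi).
$$

Positive curvature gives $\mathbf n(\varphi(\theta))\cdot(M(\theta)-M(\theta+s))\asymp d(s)^2$. Integrating by parts in $N'=HM'$, we obtain, almost everywhere,

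$$
\nu'=t\varphi'-B,\qquad
B=-\mathbf n\cdot N'=\int_{-\pi}^\pi G(s)\,\mathbf n\cdot\big(M(\theta)-M(\theta+s)\big)\,ds\asymp\int_{-\pi}^\pi G\,d^2.\tag{7}
$$

The functions $\nu$, $t$ and $B$ are continuous, and $B>0$.

At a point where $\nu(\theta)=0$, we claim that $\delta>0$ and

$$
\int_0^\pi|\kappa|\,d^2\asymp\int_{-\pi}^0|\kappa|\,d^2,\qquad
t(\theta)\,\delta\asymp\int_{-\pi}^\pi|\kappa|\,d\,d_*.\tag{8}
$$

The first relation restates $\nu(\theta)=0$, because $\kappa(s)$ has the sign of $s$. It shows that $M$ is constant on neither half period, so $\delta>0$. Next let $D=M(\theta+\pi)-M(\theta)$. By convexity, $[M(\theta+s)-M(\theta),D]$ also has the sign of $s$. Hence

$$
t\,[\mathbf e,D]=[N,D]=\int_{-\pi}^\pi|\kappa(s)|\,\big|[M(\theta+s)-M(\theta),D]\big|\,ds.\tag{9}
$$

Here $[\mathbf e,D]\asymp\delta^2$, and the area of a triangle inscribed in an oval is comparable to the product of its sides. This proves (8). In particular, $t(\theta)>0$.

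**Lemma 3.** *Uniformly in $\lambda\le\lambda_0<1$, every stationary parameterization has $E\gtrsim a_1$.*

*Proof.* Put $T=\langle t\rangle/a_1>0$. With the origin inside $K$, we have $E=\langle t\,M\cdot\mathbf n\rangle\gtrsim a_1T$. So it suffices to bound $T$ from below.

Since $N_1=ia_1M_1$, the first Fourier coefficient of $X$ satisfies $|X_1|\le T$. Choose $\theta_1$ with $X(\theta_1)=X(\theta_1+\pi)$. By convexity, $(X-X(\theta_1))\sin(\theta-\theta_1)$ has constant sign, and its mean is at most $T$ in absolute value. Thus $|X-X(\theta_1)|\lesssim T$ outside a set of measure $1/2$. The same argument applies to $Y$. Also $t\lesssim a_1T$ outside a set of measure $1/2$. We can therefore fix $\theta$ with

$$
\delta\lesssim T,\qquad t(\theta)+t(\theta+\pi)\lesssim a_1T.
$$

Add the second relations in (8) at $\theta$ and at $\theta+\pi$. Since $|\kappa(s)|+|\kappa(s+\pi)|\gtrsim a_1$, we get $\int d\,d_*\lesssim T^2$. As $d\le d_*+\delta$, this gives $\|d\|_2\lesssim T$. Finally, $\langle N\rangle=0$ implies

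$$
a_1T=\big\langle t\,\big(1-\cos(\varphi-\varphi(\theta))\big)\big\rangle\lesssim\|N\|_2\|d\|_2\lesssim a_1\|d\|_2^2\lesssim a_1T^2.
$$

Hence $T\gtrsim1$. ∎

**Lemma 4.** *Let $M$ be admissible, with $E\gtrsim a_1$, and let $\nu(\theta)=0$.*

1. *We have $t(\theta)\gtrsim a_1$, uniformly in $\lambda\le\lambda_0<1$.*
2. *If $\varphi'\le\Lambda$ almost everywhere and $\Lambda t(\theta)\le B(\theta)$, then $\Lambda\lesssim1$, locally uniformly in $\lambda$.*

*Proof.* We may take $\theta=0$.

1. Choose the $X$-axis through $M(0)$ and $M(\pi)$. By (9), $t\ge\int|\kappa||Y|$. Since $Y$ is bounded, Lemma 1 gives $\|Y\|_2^4\lesssim t/a_1$. On the other hand, $a_1\lesssim E\lesssim a_1\|Y\|_2$.

2. Suppose that $\Lambda\to\infty$ along a sequence. Since $d(s)\lesssim\min(\Lambda|s|,1)$, we have $B\lesssim\Lambda$, and so $t(0)\lesssim1$. By Helly's theorem we may assume that $\varphi$ and $M$ converge pointwise, to $\varphi_\infty$ and $M_\infty$. The energy bound shows that $M_\infty$ is not constant almost everywhere. So there is $s_0$, say in $(0,\pi)$, with $M_\infty(s_0)\ne M_\infty(\pi)$.

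   For $0\le s\le s_0$, one arc from $M(s)$ to $M(\pi)$ turns by at least $\varphi(\pi)-\varphi(s_0)\gtrsim1$. The other turns by at least $\varphi(s)-\varphi(0)$. Hence $d_*\gtrsim d$ on $[0,s_0]$. The two relations in (8) now give $\int_{-\pi}^\pi|\kappa|d^2\lesssim1$.

   By Fatou's lemma, $M_\infty(0\pm)=M_\infty(0)$. A jump of $\varphi_\infty$ by $2\pi$ would make $M_\infty$ constant, so $\varphi_\infty$ is continuous at $0$. Given $\eta>0$, there is then $s_1>0$ such that eventually $d\le\eta$ on $[-s_1,s_1]$. By (7), $B(0)\lesssim\eta\Lambda+1/s_1$. Therefore $t(0)\to0$, contrary to item 1. ∎

**Proposition 5.** *Stationary parameterizations are smooth and have $\varphi'>0$. Those with $\lambda$ in a compact subset of $(-1,1)$ form a compact set in $C^\infty$.*

*Proof.* By (7), $\varphi'=B/t$ is continuous and positive. Lemmas 3 and 4 give $t\gtrsim1$. Applied at a maximum of $\varphi'$, they also give $\varphi'\lesssim1$.

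Since $\mathbf n(\varphi)\cdot M'=0$, the function $B$ is a commutator:

$$
B=H(\mathbf n(\varphi)\cdot M')-\mathbf n(\varphi)\cdot HM'.
$$

The operator $H_\lambda-H_0$ is smoothing. The $k$-th Fourier coefficient of $H_0(fg)-fH_0g$ involves only the $f_j$ with $|j|\ge|k|$. It is therefore at most $2\|g\|_2(\sum_{|j|\ge|k|}|f_j|^2)^{1/2}$ in modulus.

Consequently, for $s\ge1$, a bound for $\varphi-\theta$ in the Sobolev space $W^{s,2}$ bounds $B$ in $W^{s-1/2,2}$. It also bounds $1/t$ in $W^{s,2}$. So it bounds $\varphi-\theta$ in $W^{s+1/2,2}$, and we iterate. ∎

**Proposition 6.** *For every $\lambda$, the supremum (1) is attained at a stationary parameterization.*

*Proof.* Maximize $E$ under the constraint $0\le\varphi'\le\Lambda$. As $\Lambda\to\infty$ the maximum tends to $\Phi_K(\lambda)$, which is positive by Theorem 2.

At a maximizer, constant variations show that $r(\varphi)\nu$ has a periodic primitive $\Xi$. The remaining variations show that $\varphi'$ maximizes $\langle\Xi f\rangle$ among functions with $0\le f\le\Lambda$ and $\langle f\rangle=1$. So there is a constant $\Xi_0$ such that $\varphi'=\Lambda$ where $\Xi>\Xi_0$, and $\varphi'=0$ where $\Xi<\Xi_0$.

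At a minimum of $\Xi$ below $\Xi_0$, formula (7) would give $\Xi''=-rB<0$, which is impossible. At a maximum above $\Xi_0$ it would give $\nu=0$ and $\Lambda t\le B$, which Lemma 4 excludes for large $\Lambda$. So for large $\Lambda$ the function $\Xi$ is constant and the maximizer is stationary. Proposition 5 allows us to pass to the limit. ∎

### 3.2 Stationary parameterizations as improper affine spheres

Let $M$ be stationary. We count zeros as in the proof of the Radó–Kneser–Choquet theorem.

**Lemma 7.** *Let $\ell$ be a nonzero real linear functional. If $\lambda=0$, then $\ell(P')$ has no zeros in the closed disc. If $\lambda\ne0$, then $\ell(C')$ has exactly two zeros per period in the closed strip, and $C'$ never vanishes. If $\lambda>0$, the two zeros are real and simple.*

*Proof.* The function $\ell(M')$ vanishes only at the maximum and the minimum of $\ell(M)$. Since $B>0$, the function $\ell(N')$ is negative at the first point and positive at the second. So $\ell(M'\mp iN')$ has winding number $\pm1$. By the argument principle, $\ell(C')$ has two zeros. Likewise $\zeta\,\ell(P')$ has one zero, which is $\zeta=0$.

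If $\lambda>0$, then $C$ is real on the real axis. The two zeros are the maximum and the minimum of $\ell(C)$ there, so they are real and simple. At a zero of $C'$, a functional annihilating $C''$ would give a double zero.

If $\lambda<0$, then $\overline{C(z)}=C(\bar z-\pi)$ by (6). A zero $z_0$ of $C'$ would give a second zero $\bar z_0-\pi$, and these would be the only zeros of every $\ell(C')$. The slope of $C'$ would then extend continuously to the closed strip and never be real. This is impossible, because it takes conjugate values at $\theta\pm h/2$. ∎

**Proposition 8.** *If $\lambda>0$, the real curve $C$ bounds an analytic oval of area $|K|-m$ inside $K$. Its outer area distance is defined on the whole ring between $C$ and $\partial K$, and on $\partial K$ it has the constant value*

$$
c=\frac E2-\frac{\tau}{2\pi}\big(|K|-m\big).\tag{10}
$$

*If $\lambda=0$, then $E=2\operatorname{dep}(K)$. Moreover, $m\to0$ as $\lambda\to1$, uniformly over stationary parameterizations.*

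*Proof.* Let $\lambda>0$. By Lemma 7, $[C',C'']\ne0$ on the real axis, and each direction is tangent to $C$ exactly twice. So $C$ bounds an oval. It lies inside $K$ by the maximum principle.

The lemma also shows that $[\operatorname{Re}C',\operatorname{Im}C']$ does not vanish for $0<\operatorname{Im}z\le\tau$. This function equals $[M',N']=|M'|B>0$ on the upper edge, so it is positive. Letting $\operatorname{Im}z\to0$ shows that $C$ is counterclockwise. Thus $\operatorname{Re}C$ is a local diffeomorphism on the open annulus, and it maps the two edges once around $C$ and $\partial K$. Counting preimages by winding numbers shows that it is a diffeomorphism onto the ring.

So (4) defines $F$ on the ring. On $\partial K$ we have $\nabla F=t\mathbf n$, so $F$ is constant there. For $z=s+iy$, we have $\partial_yF=[\operatorname{Im}C,\operatorname{Im}C']$. The mean of this function in $s$ is

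$$
\sum_k k|Z_k|^2\,\frac{\sinh^2ky}{\cosh^2k\tau}.
$$

Integrating over $0\le y\le\tau$ and using (5) gives (10). Extended by zero, $F$ is a convex solution of the obstacle problem $\det D^2F=\mathbf 1_{\{F>0\}}$.

For $\lambda=0$, the same argument shows that $\operatorname{Re}P$ is a diffeomorphism of the disc onto $K$. The Cauchy–Riemann equations show that $\nabla F=R\operatorname{Im}P$ defines a function with $\det D^2F=1$. Its gradient on $\partial K$ is $t\mathbf n$, so $F$ is convex and constant on $\partial K$. Its minimum is at $\zeta=0$. Radial integration gives

$$
\operatorname{dep}(K)=\int_0^\infty\sum_k k|Z_k|^2e^{-2|k|y}\,dy=\frac E2.
$$

Finally, $|Z_k|\lesssim1/|k|$ because $M$ has bounded variation. Hence $c\le E/2\to0$ as $\lambda\to1$. If the ring contains a disc of radius $\varrho$, comparison with a paraboloid gives $c\ge\varrho^2/2$. So the inner ovals converge to $K$, and the area $m$ of the ring tends to zero. ∎

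### 3.3 Global classification

Along a smooth family of stationary parameterizations with $\lambda>0$, stationarity and (5) give

$$
\pi\,dE=(|K|-m)\,d\tau.\tag{11}
$$

The next theorem shows that there is only one such family.

**Theorem 9.** *For each $m>0$ there is exactly one pair $(\lambda(m),M_m)$ such that $M_m$ is stationary for $\lambda(m)$ and has mass $m$. The pair depends smoothly on $m$, and analytically if $K$ is analytic. The sign of $\lambda(m)$ is that of $|K|-m$. As $m$ increases from $0$ to $|K|$, the level $c$ increases from $0$ to $\operatorname{dep}(K)$.*

#### 3.3.1 The linearized equation

Let $M$ be stationary. Vary it by $\dot M=vM'$, and vary $\lambda$ by $\dot\lambda$. Put $b=[M',N']>0$. Since $[M',N]=0$, we have $[M'',N]=-b$. So the variation of $[M',N]=-|M'|\nu$ is

$$
-bv+[M',\dot N]=-Lv+\dot\lambda\,[M',(\partial_\lambda H)M],\tag{12}
$$

where

$$
Lv(\theta)=\int_{-\pi}^\pi\kappa(s)\,[M'(\theta),M'(\theta+s)]\,\big(v(\theta)-v(\theta+s)\big)\,ds.
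$$

The operator $L$ is symmetric. It differs from multiplication by $b$ by an operator with a smooth kernel, so it is Fredholm of index zero. The second variation of $E$ at fixed $\lambda$ is $-2\langle vLv\rangle$.

The following lemma is a form of automatic transversality for holomorphic curves.

**Lemma 10.** *If (12) vanishes and $\dot m=0$, then $\dot\lambda=0$ and $v$ is constant.*

*Proof.* The equation shows that $v$ is smooth. It also gives

$$
[M'\pm iN',\,\dot M\pm i\dot N]=[\dot N,N'].\tag{13}
$$

Let $\lambda\ne0$, and consider the holomorphic function $W=[C',\dot C]$. By (6),

$$
\dot M\pm i\dot N=\big(\dot C\pm\tfrac12\dot h\,C'\big)(\theta\pm h/2).
$$

So (13) gives $W(\theta+h/2)=W(\theta-h/2)$. Since $h$ is not real, comparison of Fourier coefficients shows that $W$ is constant. Its value is $\langle[\dot N,N']\rangle=\dot m/2\pi=0$. By Lemma 7, $\dot C=fC'$ with $f$ holomorphic.

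Add the two boundary relations. Since $M'$ and $N'$ are independent, we find

$$
f(\theta+h/2)+\dot h/2=f(\theta-h/2)-\dot h/2=v(\theta).
$$

Taking means gives $\dot h=0$. Then $f$ is constant, and so is $v$.

Now let $\lambda=0$. By (5), $\dot m=-4\pi\dot\lambda(|Z_1|^2-|Z_{-1}|^2)$. The last factor is the Jacobian of $\operatorname{Re}P$ at $0$, so $\dot\lambda=0$. The holomorphic function $[i\zeta P',\dot P]$ vanishes at $0$ and is real on the circle by (13). So it vanishes identically.

Hence $\dot P=f\,i\zeta P'$, where $f$ has at most a simple pole at $0$ and equals $v$ on the circle. It follows that $v=v_0+\xi/\zeta+\bar\xi\zeta$. The vector $\dot P(0)=i\xi P'(0)$ equals $\langle\dot M\rangle$, so it is real. By Lemma 7, the real and imaginary parts of $P'(0)$ are independent. Therefore $\xi=0$. ∎

#### 3.3.2 Proof of Theorem 9

Join the unit disc to $K$ by Minkowski combinations $K_u$, $0\le u\le1$. Let $\mathcal S$ be the set of triples $(u,\lambda,M)$ with $M$ stationary. We show that

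$$
(u,m):\ \mathcal S\longrightarrow[0,1]\times(0,\infty)
$$

is a homeomorphism.

Near a point of $\mathcal S$, consider the unknowns $\varphi-\theta\in W^{2,2}$, $\lambda$ and a constant $\mu$. Impose $\nu=\mu$, the normalization $\langle\varphi-\theta\rangle=0$, and a prescribed mass. Every admissible curve satisfies $\langle|M'|\nu\rangle=-\langle[M',HM]\rangle=0$. This forces $\mu=0$, both in the system and in its linearization.

The linearization is Fredholm of index zero, and it is injective by Lemma 10. By the implicit function theorem, $(u,m)$ is a local coordinate system on $\mathcal S$. If $\gamma$ is analytic, the system at $u=1$ is analytic, and so is its solution.

The map $(u,m)$ is also proper. A positive lower bound for $m$ keeps $\lambda$ away from $1$, by Proposition 8. Lemmas 3 and 4 then give

$$
m=\frac12\int_0^{2\pi}t^2\varphi'\,d\theta\gtrsim a_1^2,
$$

so an upper bound for $m$ keeps $\lambda$ away from $-1$. Proposition 5 now gives compactness. Thus $(u,m)$ is a finite covering.

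We count its sheets at the disc. The maps $\varphi\mapsto\varphi(\cdot-\alpha)+\alpha$ preserve each finite fibre and depend continuously on $\alpha$. So they fix its points, which forces $\varphi(\theta)=\theta$. Then $m=\pi a_1^2$ determines $\lambda$. Hence there is one sheet.

Every $\lambda$ occurs, by Proposition 6. Also $\lambda=0$ forces $m=|K|$, and $\lambda>0$ forces $m<|K|$. By continuity this determines the sign of $\lambda(m)$. Finally, (10) and (11) give $dc/dm=\tau/2\pi>0$. The limits of $c$ follow from Proposition 8, since $|K|-m=O(\lambda)$ near $\lambda=0$. ∎

**Example.** For the unit disc, the only stationary parameterization is $Z=e^{i\theta}$. So $\Phi(\lambda)=(1-\lambda)/(1+\lambda)$, and ellipses give equality in the lower bound of Theorem 2. For $\lambda>0$, the curve $C$ is the circle of radius $1/\cosh\tau$.

### 3.4 The end of the arc

**Proposition 11.** *The limit in (3) holds for every convex body $K$.*

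*Proof.* For $\lambda<0$ the operator $H/a_1$ has norm one on $L^2$. So $\Phi_K/a_1$ is continuous in $K$, uniformly in $\lambda<0$, and we may assume that $K$ is an oval.

Take stationary maximizers with $\lambda\to-1$. By Helly's theorem, a subsequence converges pointwise to some $M=\gamma\circ\varphi$ with $\varphi$ monotone. The ratio $a_k/a_1$ tends to $1/k$ for odd $k$ and to $0$ for even $k$. Hence $-RN/a_1$ tends in $L^2$ to the Lipschitz curve $V$ defined by

$$
V(\theta+\pi)=-V(\theta),\qquad V'(\theta)=\tfrac12R\big(M(\theta)-M(\theta+\pi)\big).
$$

Also $E/a_1\to\langle[V,V']\rangle$, and this limit is positive by Lemma 3.

Since $-RN=t\mathbf n$ with $t>0$, we have $V=|V|\,\mathbf n(\varphi)$ almost everywhere. Where $V\neq0$, the outer normals at $M(\theta)$ and $M(\theta+\pi)$ are thus $V$ and $-V$. Therefore $V'=R\nabla p(V)$ there, where $p$ is the support function of $K_0$.

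It follows that $p(V)$ is a constant $\varrho$, and that $[V,V']=\varrho$. In particular $\varrho>0$, and $V$ runs counterclockwise along the boundary of $\varrho K_0^\circ$. It does so once, since $\varphi$ increases by $2\pi$ over a period. Computing the enclosed area gives $\pi\varrho=\varrho^2|K_0^\circ|$. So every subsequential limit of $E/a_1$ equals $\pi/|K_0^\circ|$. ∎

## 4 Inner area distances with a prescribed level curve

From now on $K$ is an analytic oval. We solve the inner problem for small complex steps $h$, using a normal form of Lazutkin's type [10]. Real steps give the areas $A_n$, and imaginary steps give the beginning of the arc of Theorem 9.

### 4.1 Complex steps

Parameterize $\partial K$ by $\Gamma(x)$, with period $2\pi$ and with $[\Gamma',\Gamma'']=\omega$ constant. The tangents at $x$ and $y$ meet at $Q(x,y)=\Gamma(x)+\sigma(x,y)\Gamma'(x)$, where

$$
\sigma(x,y)=\frac{[\Gamma(y)-\Gamma(x),\Gamma'(y)]}{[\Gamma'(x),\Gamma'(y)]}.
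$$

Since $[\Gamma',\Gamma''']=0$, there are analytic functions $p$ and $q$ such that

$$
\sigma(x,x+d)=\tfrac12d+p(x)d^3+q(x,d)d^4.
$$

The area between the arc and the two tangents is

$$
S(x,y)=\frac12\Big([\Gamma(x),Q]+[Q,\Gamma(y)]-\int_x^y[\Gamma,\Gamma']\Big).\tag{14}
$$

Its derivatives are $S_x=-\frac\omega2\sigma(x,y)^2$ and $S_y=\frac\omega2\sigma(y,x)^2$. In particular, $S_{xy}<0$ when $x<y$ and the tangent turns by less than $\pi$ between them.

We look for $x(\theta)=\theta+v(\theta)$, with $\langle v\rangle=0$, such that

$$
\sigma_++\sigma_-=0,\qquad\text{where }\ \sigma_\pm=\sigma\big(x(\theta),x(\theta\pm h)\big).\tag{15}
$$

Put $d_+=x(\theta+h)-x(\theta)$ and $d_-=x(\theta)-x(\theta-h)$. Then (15) reads $d_+-d_-=g(x,d_+,d_-)$, with

$$
g=-\frac{q(x,d_+)\,d_+^4+q(x,-d_-)\,d_-^4}{\frac12+p(x)(d_+^2+d_+d_-+d_-^2)}.
$$

Let $\Pi_J$ be the projection onto the modes $0<|k|\le J$. Fix a large constant $\Lambda$, and define

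$$
\mathcal D_\infty=\{\operatorname{Im}h>2\Lambda|h|^2\},\qquad \mathcal D_J=\{0<|h|\le1/J\}\quad(J\ge4\Lambda).
$$

The set $\mathcal D_\infty$ is a disc tangent to the real axis at $0$.

**Lemma 12.** *For $4\Lambda\le J\le\infty$ and $h\in\mathcal D_J$, the equation $d_+-d_-=\Pi_Jg$ has a solution that is close to $x=\theta$ on a fixed complex strip and holomorphic in $h$. It is real on the real axis when $h$ is real or imaginary. Put*

$$
\beta_J(h)=\big\langle S(x(\theta),x(\theta+h))\big\rangle,\qquad
\mathcal R=S_y(x(\theta-h),x(\theta))+S_x(x(\theta),x(\theta+h)).
$$

*For some $\varepsilon>0$, we have $|\mathcal R|\lesssim e^{-\varepsilon J}$ on the real axis, and $|\beta_J-\beta_{J'}|\lesssim e^{-\varepsilon J}$ on $\mathcal D_J\cap\mathcal D_{J'}$ for $J'>J$. For $J=\infty$, equation (15) holds exactly.*

*Proof.* Use the Banach algebra norm $\|f\|_\rho=\sum|f_k|e^{\rho|k|}$, with $\rho$ small and fixed. On $\mathcal D_J$ we have

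$$
|e^{ikh}-1|\ge\Lambda|h|^2\qquad(0<|k|\le J).
$$

Take $w=d_+-d_-$, in the range of $\Pi_J$, as the unknown. Then $w_k=(e^{ikh}-1)(1-e^{-ikh})v_k$, and so

$$
\|v\|_\rho\le\frac{\|w\|_\rho}{\Lambda^2|h|^4},\qquad \|d_\pm-h\|_\rho\le\frac{\|w\|_\rho}{\Lambda|h|^2}.
$$

Suppose that $\|v\|_\rho\le\rho/2$ and $\|d_\pm\|_\rho\le2|h|$. Taylor expansion gives $\|g\|_\rho\le c_1|h|^4$, with $c_1$ independent of $\Lambda$ and $J$. It also gives Lipschitz constants $O(|h|^4)$ in $v$ and $O(|h|^3)$ in $d_\pm$. So for large $\Lambda$, the map $w\mapsto\Pi_Jg$ is a $\frac12$-contraction of the ball $\|w\|_\rho\le c_1|h|^4$.

The fixed point is holomorphic in $h$. Its reality follows from uniqueness. For imaginary $h$ one uses the identity $g(x,-d_-,-d_+)=g(x,d_+,d_-)$.

The contraction estimate also holds with $\rho/2$ in place of $\rho$. In this weaker norm, the modes of $g$ beyond $J$ contribute $O(|h|^4e^{-\rho J/2})$. The fixed points for $J$ and $J'$ therefore differ by $O(|h|^4e^{-\rho J/2})$. This gives the bound for $\beta_J-\beta_{J'}$.

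It remains to control the mean of $g$. A shift of contour gives

$$
\langle x'\mathcal R\rangle=\big\langle\partial_\theta\,S(x(\theta),x(\theta+h))\big\rangle=0.
$$

On the other hand,

$$
x'\mathcal R=\frac\omega2x'(\sigma_-^2-\sigma_+^2)=-\frac{\omega h}{4}\big(1+O(1/\Lambda)\big)(\Pi_Jg-g).
$$

So $|\langle g\rangle|$ is bounded by a constant times the contribution of the modes beyond $J$. This proves the estimate for $\mathcal R$. When $J=\infty$ it gives $\langle g\rangle=0$, and hence (15). ∎

### 4.2 Circumscribed polygons

We use the Nevanlinna–Sokal theorem [16]. Let $f$ be holomorphic in a disc with $0$ on its boundary. Suppose that, for some $A$ and all $l$,

$$
\Big|f(h)-\sum_{j<l}\alpha_jh^j\Big|\le A^{l+1}\,l!\,|h|^l\tag{16}
$$

in this disc. Then $\sum\alpha_jh^j$ is Borel summable in the direction of the centre, with sum $f$. In particular, the coefficients determine $f$.

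**Proposition 13.** *The areas $A_n$ have an asymptotic series $\sum\alpha_j(2\pi/n)^j$. This series is Borel summable in the positive imaginary direction, and its sum on $\mathcal D_\infty$ is*

$$
\mathcal A(h)=|K|+\frac{2\pi}{h}\,\beta_\infty(h).
$$

*Proof.* Take $h=2\pi/n$ and $J=\lfloor1/h\rfloor$. Put $\tilde S(\theta,\theta')=S(x(\theta),x(\theta'))$. A circumscribed $n$-gon has area $|K|+\sum\tilde S(\theta_j,\theta_{j+1})$, where $\theta_n=\theta_0+2\pi$.

Let $u$ be a primitive of $\partial_2\tilde S(\theta-h,\theta)$. Since $S_{xy}<0$, the function $\theta'\mapsto\tilde S(\theta,\theta')-u(\theta')$ is least at $\theta'=\theta+h$. Thus

$$
\tilde S(\theta,\theta')\ge u(\theta')-u(\theta)+\chi(\theta),\qquad \chi(\theta)=\tilde S(\theta,\theta+h)-u(\theta+h)+u(\theta).
$$

Here $\chi'=x'\mathcal R$ is exponentially small, and $n\langle\chi\rangle=n\beta_J(h)-u(2\pi)+u(0)$. Sum the inequality over the polygon. Equality holds for equally spaced $\theta_j$, so

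$$
A_n=|K|+n\beta_J(h)+O(ne^{-\varepsilon J}).\tag{17}
$$

Each $\beta_J$ is $O(|h|^3)$, so for finite $J$ it extends holomorphically to $h=0$. The difference $D_I=\beta_{I+1}-\beta_I$ is $O(e^{-\varepsilon I})$ on the disc of radius $1/(I+1)$. By Cauchy's estimates, the Taylor coefficients of $\beta_J$ converge as $J\to\infty$. Their limits $b_j$ satisfy $|b_j|\le A^{j+1}j!$.

Now let $h$ be any small complex number, and put $J=\lfloor1/|h|\rfloor$. For $I<J$, the Schwarz lemma bounds the Taylor remainder of order $l$ of $D_I$ at $h$ by a constant times

$$
(l+1)\,e^{-\varepsilon I}(I+1)^l|h|^l.
$$

For $I\ge J$ we have $(I+1)|h|>1$, so the same quantity bounds the Taylor polynomial of degree $l-1$ of $D_I$ at $h$. Summing over $I$ and enlarging $A$ gives

$$
\Big|\beta_J(h)-\sum_{j<l}b_jh^j\Big|\le A^{l+1}\,l!\,|h|^l.
$$

The error $e^{-\varepsilon J}$ obeys a bound of the same form. By (17), $A_n$ has the asymptotic series $|K|+2\pi\sum b_jh^{j-1}$. By Lemma 12, $\mathcal A$ satisfies (16) on $\mathcal D_\infty$ with the same series. ∎

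### 4.3 Relation between the inner and the outer problems

**Theorem 14.** *Let $K$ be an analytic oval, and let $\sum\alpha_j(2\pi/n)^j$ be the asymptotic series of the least areas of its circumscribed $n$-gons.*

1. *The Borel sum $\mathcal A$ continues analytically along the positive imaginary axis, and (2) holds for every $\tau>0$.*
2. *The coefficients $\alpha_j$ determine $\Phi_K$ on $(-1,1)$. If $K$ is centrally symmetric, $\Phi_K$ is analytic on this whole interval.*
3. *The coefficients determine $\operatorname{dep}(K)$ and $|K_0^\circ|$. For each $0<c<\operatorname{dep}(K)$, they also determine the area enclosed by the curve $C$ of Theorem 9 whose outer area distance equals $c$ on $\partial K$.*

*Proof.* Take $J=\infty$ and $h=2i\tau$, with $\tau$ small. Put

$$
M=\Gamma\circ x,\qquad C(z)=Q\big(x(z-h/2),\,x(z+h/2)\big).
$$

Then $M$ is real, and $C(\theta\pm h/2)=M+\sigma_\pm\Gamma'(x)$. By (15), $M$ is the average of these two points. So $C$ is the curve (6), and $iN=\sigma_+\Gamma'(x)$. Thus $M$ is stationary for $\lambda=e^{-2\tau}$. Averaging (14) gives $\beta_\infty=iE-h|K|/2\pi$, that is,

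$$
\mathcal A(2i\tau)=\pi E/\tau.\tag{18}
$$

The masses of these solutions are continuous in $\tau$, positive, and tend to zero. So they cover an interval $(0,m_1)$. By Theorem 9 and Proposition 8, these are the only stationary parameterizations with $\lambda$ near $1$. By Proposition 6 they are maximizers.

The coefficients $\alpha_j$ determine $\mathcal A$, and $\alpha_0=|K|$. By (18) and (11), they determine $E$ and $m$ for small $\tau$. So they determine the functions $\lambda(m)$ and $E(m)$ for small $m$. By Theorem 9 these functions are analytic on $(0,\infty)$, so they are determined everywhere. Proposition 6 gives

$$
\Phi_K(\lambda)=\max\{E(m):\lambda(m)=\lambda\}.
$$

This proves the first assertion of item 2. Item 3 follows from Propositions 8 and 11.

For the remaining assertions we study $d\lambda/dm$. By Lemma 10, the solutions of the linearized equation, modulo constants, form the line tangent to the arc. Hence $d\lambda/dm\ne0$ exactly when the kernel of $L$ consists of the constants.

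Consider the set of $m\in(0,|K|)$ at which $L\ge0$ and $d\tau/dm>0$. It contains some small $m$, because these solutions are maximizers and $\tau\to0$ with $m$. It is open, because $L$ has a spectral gap above the constants at its points. On this set, write $dM/d\tau=vM'$. Differentiating (11) and using (12), we obtain

$$
\frac{dm}{d\tau}=-\pi\big\langle[M,(\partial_\tau^2H)M]\big\rangle-2\pi\langle vLv\rangle.
$$

The first term is bounded on compact subsets of $(0,|K|)$, and the second is not positive. So $d\tau/dm$ stays positive at limit points, and the set is closed. It is therefore all of $(0,|K|)$. Each $\tau>0$ thus has a unique stationary parameterization, which is analytic in $\tau$. Together with (18), this proves item 1.

Finally, let $K=-K$. Uniqueness in Theorem 9 gives $M(\theta+\pi)=-M(\theta)$. Hence $\kappa(s)[M'(\theta),M'(\theta+s)]>0$ for $0<|s|<\pi$, and the kernel of $L$ consists of the constants. So $m\mapsto\lambda(m)$ is an analytic diffeomorphism onto $(-1,1)$, and $\Phi_K$ is analytic. ∎

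**Example.** For the unit disc, $A_n=n\tan(\pi/n)$ and $\mathcal A(h)=\frac{2\pi}h\tan\frac h2$. Formula (2) gives $\Phi(e^{-2\tau})=\tanh\tau$, in agreement with Section 3.3.

**Example.** Theorem 2 contains several known inequalities.

- Let $L_a=2\pi\omega^{1/3}$ be the affine perimeter. Since $S=\omega(y-x)^3/24+\cdots$, formula (2) gives $\pi\Phi_K/\tau=|K|-L_a^3\tau^2/(24\pi^2)+o(\tau^2)$. So as $\lambda\to1$, the lower bound becomes the affine isoperimetric inequality $L_a^3\le8\pi^2|K|$.
- At $\lambda=0$, it is the estimate $\operatorname{dep}(K)\ge|K|/2\pi$ (compare [2]).
- As $\lambda\to-1$, the two bounds become $6\le|K||K_0^\circ|\le\pi^2$. For symmetric bodies they become the inequalities $8\le|K||K^\circ|\le\pi^2$ of Mahler and of Blaschke–Santaló.

## 5 Conclusions

When a level curve is prescribed, the inner and the outer area distances are two parts of one analytic problem. Its solutions form an arc that starts at $\partial K$, passes through the solution of the Monge–Ampère equation in $K$, and ends at the polar body $K_0^\circ$. For an analytic oval, the areas of circumscribed polygons with many sides determine the energy along the whole arc.

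We have not shown that these areas determine the oval up to affine maps. Nor have we shown that the series converges only for ellipses, a question closely related to the Birkhoff conjecture for outer billiards. For ovals without central symmetry, we do not know whether $\lambda(m)$ is monotone when $m>|K|$; none of the results above requires it.
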